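\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\jj}{\mathbf j}
\newcommand{\al}{\alpha}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\title[The best exponent in Fleck-type congruences]{The best exponent in the polynomial extension of Fleck's congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07, 11S31}

\begin{document}

\begin{abstract}
Let $p$ be a prime and $\al\gs\beta\gs0$. We determine the least $p$-adic order $E$ of
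\[
\sum_{k\equiv r\,(\mathrm{mod}\ p^{\beta})}\binom nk(-1)^kf\left(\left\lfloor\frac{k-r}{p^{\al}}\right\rfloor\right)
\]
over all integers $r$ and all integer-valued polynomials $f$ of degree at most $l$. The resulting formula can be evaluated in time polynomial in $\log n$. It yields a lower bound $\mu$, given by counting carries in base $p$, which sharpens the exponents of Sun, of Wan, and of Sun and Davis that are uniform in $r$. We have $E=\mu$ when $\al=1$, when $l<p-1$, and, for odd $p$, outside a set of $n$ of upper density less than $2/(p^{p-1}-1)$. In general $E-\mu=O_{p,\al}(\log\log n)$, and this order is attained for every $p$ and every $\al\gs2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $\N=\{0,1,2,\ldots\}$, $\varphi$ is Euler's function and $\delta_{a,b}$ is the Kronecker symbol. We write $\Z_p$ for the $p$-adic integers and $\ord$ for the $p$-adic order on $\Q_p$. For $a,b\in\N$ we put $\tau_p(a,b)=\ord\binom{a+b}a$. By Kummer's theorem this is the number of carries in the addition of $a$ and $b$ in base $p$.

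Let $\al,\beta,l,n\in\N$ with $\al\gs\beta$. For $r\in\Z$ and $f\in\Q_p[x]$ with $\deg f\ls l$ and $f(\Z)\subseteq\Z_p$, consider
\begin{equation}\label{S}
S(r,f)=\sum_{\substack{0\ls k\ls n\\k\equiv r\,(\mathrm{mod}\ p^{\beta})}}\binom nk(-1)^kf\left(\left\lfloor\frac{k-r}{p^{\al}}\right\rfloor\right),
\end{equation}
and let $E$ be the minimum of $\ord S(r,f)$ over all such $r$ and $f$. Thus $p^E$ is the best modulus for a congruence $S(r,f)\equiv0$ valid for all $r$ and $f$.

For $l=0$ and $\beta=\al$, the bound $E\gs\lfloor(n-p^{\al-1})/\varphi(p^\al)\rfloor$ was found by A. Fleck in 1913 when $\al=1$ (see [D, p.\,274]), and by C. S. Weisman [We] in 1977 for all $\al$. Z.-W. Sun [S, Theorem 1.1] introduced the sums \eqref{S} and proved for $n\gs p^{\al-1}$ that
\begin{equation}\label{Sun}
E\gs\left\lfloor\frac{n-p^{\al-1}-l_*}{\varphi(p^{\al})}\right\rfloor-(l-1)\al-\beta,
\end{equation}
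where $l_*=l$ if $\al\ls1$ and $l_*=\min\{l,\delta_{\beta,0}\}$ if $\al>1$.

Later work concerns the case $\beta=\al\gs1$. There D. Wan [W, Theorem 1.3] obtained
\begin{equation}\label{Wan}
E\gs\left\lfloor\frac{n-p^{\al-1}-lp^\al}{\varphi(p^{\al})}\right\rfloor
\end{equation}
from the $\psi$-operator, and Sun and D. M. Davis [SD, Theorem 1.2] showed that
\begin{equation}\label{SD}
E\gs\ord\left(\lfloor n/p^{\al-1}\rfloor!\right)-l-\ord(l!).
\end{equation}
(For an individual $r$, the bound in [SD] has a further term between $0$ and $\al-1$, which vanishes at $r=0$. We only consider bounds uniform in $r$.) Sun and Wan proved that equality holds in \eqref{Wan} when $l=0$ and $n\gs p^{\al-1}$ [SW1, Theorem 1.4], and for infinitely many $n$ when $l$ is given [SW2, Theorem 1.5]. Recently Y. Matsuno [M] established Lubin--Tate analogues of Wan's congruence, whose exponent in the classical case is again that of \eqref{Wan}.

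Our purpose is to find $E$ itself. Put
\[
d=lp^\al+p^\beta,\qquad L=l+\delta_{\al,\beta},\qquad J=\left\lfloor\frac{n-d}{\varphi(p^\al)}\right\rfloor+1.
\]
If $n<d$ then $E=0$, because $S(n-lp^\al,\binom xl)=\pm1$. If $\al=0$ and $n\gs d$, all the sums vanish. If $l=0$, they do not depend on $\al$ and we may take $\al=\beta$. So we lose nothing by assuming from now on that
\[
\al\gs1,\qquad L\gs1,\qquad n\gs d.
\]

By a \emph{chain} we mean a tuple $\jj=(j_1,\ldots,j_\al)\in\N^\al$. To it we attach the positive integers
\[
m_i=m_i(\jj)=\left\lfloor\frac d{p^i}\right\rfloor+\sum_{i<k\ls\al}j_k\varphi(p^{k-i})\qquad(0\ls i\ls\al),
\]
which are also determined by
\begin{equation}\label{rec}
m_\al=L,\qquad m_{i-1}=pm_i+(p-1)j_i+\delta_{i-1,\beta}.
\end{equation}
The \emph{weight} of $\jj$ and its order are
\[
w(\jj)=\prod_{i=1}^\al p^{j_i}\binom{-m_i}{j_i},\qquad
\nu(\jj)=\ord w(\jj)=\sum_{i=1}^\al\bigl(j_i+\tau_p(m_i-1,j_i)\bigr).
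\]
We call $\jj$ \emph{admissible} if $m_0>n$, that is, if $\sum_ij_i\varphi(p^i)>n-d$. Finally we set
\[
\mu=\min\{\nu(\jj):\ \jj\text{ is admissible}\}.
\]

\begin{theorem}\label{T1}
{\rm(i)} The minimum $E$ is attained with $f(x)=\binom xl$, and
\begin{equation}\label{exact}
E=\min_{m>n}\ \ord\Bigg(\sum_{m_0(\jj)=m}w(\jj)\Bigg).
\end{equation}
In particular every sum \eqref{S} lies in $p^\mu\Z_p$. Moreover
\begin{equation}\label{sandwich}
J\ls\mu\ls E\ls J+\min\{L-1,\ 2\lfloor\log_pn\rfloor+2\}.
\end{equation}

{\rm(ii)} We have $E=\mu$ if $\al=1$, or if $\mu\ls J+p-2$, or if
\begin{equation}\label{cond}
\ord\binom{L+J-1}t<(p-1)\max\{t-1,1\}\qquad\text{for all }t=1,\ldots,J.
\end{equation}

{\rm(iii)} Let $R$ be the least positive integer with $p^R\gs p^\al(\mu-J+2\al R)$. Then
\[
E\ls\mu+2(p+1)\al^3R.
\]
In particular $E=\mu+O(\log\log n)$ as $n\to\infty$, with an implied constant depending only on $p$ and $\al$.
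\end{theorem}

It is natural to expect that $E=\mu$ in all cases. This is false for every $p$ and every $\al\gs2$, and the order of the error term in (iii) cannot be lowered.

\begin{theorem}\label{T2}
Let $\beta=\al\gs2$, and let $u,b$ be positive integers with $p\nmid b$. Put
\[
t=p^u,\quad l+1=L=p^{u+2},\quad \gamma=(p-1)t+u+1,\quad a=bp^\gamma-L,
\]
and $n=Lp^\al+(a+t)\varphi(p^\al)-1$. Then $\mu=a+pt+1$ and
\[
\min\{E-\mu,u\}=\min\{\ord(b-b_0),u\},\qquad\text{where }\ b_0=-\frac1p\binom{L-1}t\binom{-L}{pt}
\]
is an integer prime to $p$. Consequently $E-\mu>\log_p\log_pn-1$ for infinitely many pairs $(l,n)$.
\end{theorem}

So $E$ can depend on arbitrarily many $p$-adic digits of the unit parts of binomial coefficients. We have no formula for $E$ in terms of carries alone that covers all cases, and we do not claim that the constant in (iii) is optimal. The exact value is nevertheless always easy to obtain, although the sums \eqref{S} may have $n+1$ terms.

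\begin{theorem}\label{T3}
There is an algorithm which, given $p,\al,\beta,l$ and $n$, computes $E$ in time polynomial in $\log n$.
\end{theorem}

Before turning to consequences of Theorem \ref{T1}, we record two inequalities. Since $d\gs Lp^\al$,
\begin{equation}\label{LJ}
(L+J-1)\varphi(p^\al)<n.
\end{equation}
Since $n-d\gs(J-1)\varphi(p^\al)$ and $p\varphi(p^i)\ls\varphi(p^\al)$ for $0<i<\al$, an admissible chain satisfies
\begin{equation}\label{tail}
j_1+\cdots+j_{\al-1}\gs p(t-1)+1\qquad\text{whenever }\ t=J-j_\al\gs1.
\end{equation}

\begin{corollary}\label{C1}
We have
\begin{equation}\label{simple}
E\gs\mu\gs J+\min_{j\in\N}\Bigl(\tau_p(L-1,j)+\max\{j-J,\ (p-1)(J-1-j)\}\Bigr),
\end{equation}
and for $\al=1$ we have exactly
\begin{equation}\label{alpha1}
E=\min_{j\gs J}\bigl(j+\tau_p(L-1,j)\bigr).
\end{equation}
Furthermore $\mu$ is at least the right side of \eqref{Sun}, and for $\beta=\al$ it is at least the right sides of \eqref{Wan} and \eqref{SD}.
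\end{corollary}

\begin{proof}
Inequality \eqref{simple} follows from \eqref{tail} with $j=j_\al$, and \eqref{alpha1} from Theorem \ref{T1}(ii). Next,
\[
J=\left\lfloor\frac{n-p^{\al-1}-(l-1)p^\al-p^\beta}{\varphi(p^\al)}\right\rfloor.
\]
This is the right side of \eqref{Wan} if $\beta=\al$, and that of \eqref{Sun} if $\al=1$ or $l=0$. For $\al>1$ and $l>0$ it is at least the right side of \eqref{Sun}, because $p^\al\ls\al\varphi(p^\al)$ and $p^\beta\ls\delta_{\beta,0}+\beta\varphi(p^\al)$.

Now let $\beta=\al$. For an admissible chain put $n_i=m_i-1$, so that $n_\al=l$, $n_0\gs n$ and $n_{i-1}+j_i=p(n_i+j_i)+p-1$. By Legendre's formula,
\[
j_i+\tau_p(n_i,j_i)=\ord\frac{(n_{i-1}+j_i)!}{j_i!\,(pn_i)!}\gs\ord\frac{n_{i-1}!}{(pn_i)!}
=\sum_{e\gs1}\left(\left\lfloor\frac{n_{i-1}}{p^e}\right\rfloor-\left\lfloor\frac{n_i}{p^{e-1}}\right\rfloor\right).
\]
The last terms are nonnegative. Keeping those with $e>\al-i$ and summing over $i$, we get
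$\nu(\jj)\gs\sum_{e\gs\al}\lfloor n/p^e\rfloor-\sum_{e\gs0}\lfloor l/p^e\rfloor$, which is the right side of \eqref{SD}.
\end{proof}

The next corollary describes all the cases in which Wan's congruence is sharp.

\begin{corollary}\label{C2}
Let $n_*$ be the least nonnegative residue of $n-d$ modulo $\varphi(p^\al)$. Then $E=J$ if and only if either $p\nmid\binom{L+J-1}J$, or for some $0<i<\al$ we have
\[
n_*<\varphi(p^i)\quad\text{and}\quad p\nmid\left(\left\lfloor\frac d{p^i}\right\rfloor+(J-1)\varphi(p^{\al-i})\right)\binom{L+J-2}{J-1}.
\]
For $\beta=\al$, the second alternative means that $\al>1$, $n_*<\varphi(p^{\al-1})$ and $p\nmid(J-1)\binom{l+J-1}l$.
\end{corollary}

\begin{proof}
By Theorem \ref{T1}(i) and (ii), $E=J$ if and only if $\mu=J$. By \eqref{tail}, an admissible chain with $j_1+\cdots+j_\al\ls J$ is either $(0,\ldots,0,J)$, or has $j_\al=J-1$, one entry $j_i=1$ with $i<\al$, and all other entries zero. The first chain has weight $p^J\binom{-L}J$. The second has weight $-p^Jm_i\binom{-L}{J-1}$, and is admissible exactly when $n_*<\varphi(p^i)$. If $\beta=\al$, then in the second chain $p\mid m_i$ for $i<\al-1$, and $m_{\al-1}\equiv1-J\pmod p$.
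\end{proof}

\begin{corollary}\label{C3}
We have $E=\mu$ if $L<p$, and also if $n\ls p^{p-1}\varphi(p^\al)$. For fixed $\al,\beta,l$ and odd $p$, the set of $n$ with $E\ne\mu$ has upper density less than $2/(p^{p-1}-1)$.
\end{corollary}

\begin{proof}
If $L<p$, then $\mu\ls J+p-2$ by \eqref{sandwich}. Suppose that $E\ne\mu$, so that \eqref{cond} fails for some $t$. By Lemma \ref{binom} below, there is an $s$ with $1\ls s\ls t\ls J$ such that the positive integer $L+J-s$ is divisible by $p^{(p-1)\max\{s-1,1\}}$. By \eqref{LJ} this forces $n>p^{p-1}\varphi(p^\al)$. The number of $J\ls x$ admitting such an $s$ is at most
\[
(x+L)\left(\frac1{p^{p-1}}+\frac1{p^{p-1}-1}\right),
\]
and each $J$ comes from $\varphi(p^\al)$ consecutive values of $n$.
\end{proof}

\begin{example}
Let $p$ be odd, $\al=\beta=1$, $l=p^s-1$ and $n=p^{s+1}+p^s-p$ with $s\gs1$. Then \eqref{Sun} and \eqref{Wan} give $E\gs J=(p^s-1)/(p-1)$, and \eqref{SD} gives $E\gs J+1$. For $j\gs J$ and $e=\min\{\ord j,s\}$ we have $j-J\gs e$ and $\tau_p(l,j)\gs s-e$, with equalities at $j=J$. Hence $E=J+s$ by \eqref{alpha1}. The gain over all three bounds thus has order $\log_pn$, the largest that \eqref{sandwich} allows.
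\end{example}

Section 2 contains our lemmas. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4.

\section{Some Lemmas}

We first remove $r$ and $f$ from the problem. For $\beta=\al$, a related reformulation by means of $(1-x)^n/(1-x^{p^\al})^{l+1}$ appears in [SD, Theorem 1.3].

\begin{lemma}\label{ideal}
Let $P(x)=(x^{p^\beta}-1)(x^{p^\al}-1)^l$, and let $\sum_{k<d}a_kx^k$ be the remainder of $(1-x)^n$ on division by $P(x)$. Then $E=\min_k\ord a_k$, and $E=\ord S(r,\binom xl)$ for some $r$.
\end{lemma}

\begin{proof}
Let $F(k)=f(\lfloor(k-r)/p^\al\rfloor)$ if $k\equiv r\pmod{p^\beta}$, and $F(k)=0$ otherwise. Let $x$ act on functions on $\Z$ by $(xF)(k)=F(k+1)$. Applying $x^{p^\al}-1$ to $F$ replaces $f(y)$ by $f(y+1)-f(y)$. So $(x^{p^\al}-1)^lF$ has period $p^\beta$, and $P(x)F=0$. Hence
\[
S(r,f)=\bigl((1-x)^nF\bigr)(0)=\sum_{0\ls k<d}a_kF(k),
\]
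which gives $E\gs\min_k\ord a_k$.

Let $k_0$ be the largest index at which $\ord a_k$ is minimal, and take $f(x)=\binom xl$ and $r=k_0-lp^\al$. Then $F(k_0)=1$, while $F(k)=0$ for $k_0-d=r-p^\beta<k<k_0$. Therefore $\ord S(r,f)=\ord a_{k_0}$.
\end{proof}

Let $A=\Z_p[[X]]$. As in [W], we also use the $p$-adic completion of $A[1/X]$, which we call $B$. Its elements are the series $\sum_{k\in\Z}b_kX^k$ over $\Z_p$ with $b_k\to0$ as $k\to-\infty$. Define
\[
Y_0=X,\qquad Y_i=Y_{i-1}^p+pY_{i-1}.
\]
Each $Y_i$ is a unit of $B$, since $Y_i\equiv X^{p^i}\pmod p$. The polynomials $(1+X)^p-1$ and $X^p+pX$ are both congruent to $pX$ modulo $X^2$ and to $X^p$ modulo $p$. So, by a lemma of Lubin and Tate [LT, Lemma 1], there is a series $\theta\in X+X^2A$ with
\begin{equation}\label{LT}
(1+\theta(X))^p-1=\theta(X^p+pX).
\end{equation}
Passing to this coordinate is a familiar device; it is used for the $\psi$-operator in [FX, \S2], for instance. It suits our problem because Lemma \ref{ideal} makes $E$ independent of the coordinate.

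\begin{lemma}\label{expand}
Formula \eqref{exact} holds.
\end{lemma}

\begin{proof}
As $P(x)\equiv(x-1)^d\pmod p$, Weierstrass division shows that $\Z_p[[x-1]]/(P)$ is free over $\Z_p$ with basis $1,x,\ldots,x^{d-1}$. By Lemma \ref{ideal}, for $e\in\N$ we have $E\gs e$ if and only if $(x-1)^n$ lies in the ideal $(p^e,P)$ of $\Z_p[[x-1]]$. Identify this ring with $A$ through $x-1=\theta(X)$. By \eqref{LT}, $x^{p^i}-1=\theta(Y_i)$, which is $Y_i$ times a unit of $A$. So $E\gs e$ if and only if $X^n\in p^eA+Y_\beta Y_\al^lA$. Since $A\cap p^eB=p^eA$, we obtain
\begin{equation}\label{crit}
E\gs e\iff G:=Y_\beta^{-1}Y_\al^{-l}\in X^{-n}A+p^eB.
\end{equation}

Put $Z_i=Y_\beta^{-1}$ for $i>\beta$ and $Z_i=1$ for $i\ls\beta$, so that $G=Z_\al Y_\al^{-L}$. From $Y_i=Y_{i-1}^p(1+pY_{i-1}^{1-p})$ we get the $p$-adically convergent expansion
\begin{equation}\label{step}
Z_iY_i^{-m}=\sum_{j\gs0}p^j\binom{-m}jZ_{i-1}Y_{i-1}^{-pm-(p-1)j-\delta_{i-1,\beta}}.
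\end{equation}
Using it for $i=\al,\ldots,1$ and recalling \eqref{rec}, we find that $G=\sum_\jj w(\jj)X^{-m_0(\jj)}$. Now \eqref{exact} follows from \eqref{crit}.
\end{proof}

The following lemma will limit the cancellation in \eqref{exact}.

\begin{lemma}\label{twist}
If $Q$ is a polynomial over $\Z$ in $\al$ variables, of total degree at most $D$, then
\[
\ord\Bigg(\sum_{m_0(\jj)=m}Q(\jj)w(\jj)\Bigg)\gs E-(\al-1)D\qquad\text{for all }m>n.
\]
\end{lemma}

\begin{proof}
The $A$-module $M=X^{-n}A+p^EB$ contains $G$ and is stable under $g\mapsto Xg'$. By the chain rule $Y_i'=p^iU_i$, where $U_i=\prod_{0\ls k<i}(1+Y_k^{p-1})$ is a unit of $A$. Define
\[
\partial_ig=-U_i^{-1}Y_iZ_i\,(g/Z_i)'\qquad(g\in B).
\]
This equals $-U_i^{-1}Y_ig'$ for $i\ls\beta$, and $-U_i^{-1}\bigl(Y_ig'+(Y_i/Y_\beta)Y_\beta'g\bigr)$ for $i>\beta$. In $A$ we have $X\mid Y_i$, and $Y_\beta\mid Y_i$ for $i>\beta$. Hence $\partial_iM\subseteq M$. Also
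\[
\partial_i(Z_iY_i^{-m})=p^im\,Z_iY_i^{-m}.
\]
Let $e_0,\ldots,e_{\al-1}\in\N$. For $i=\al,\ldots,1$ in turn, expand by \eqref{step} and then apply $\partial_{i-1}^{e_{i-1}}$. This gives
\[
\partial_0^{e_0}\cdots\partial_{\al-1}^{e_{\al-1}}G=\sum_\jj w(\jj)X^{-m_0}\prod_{0\ls i<\al}(p^im_i)^{e_i}\ \in M.
\]
By \eqref{rec}, $p^{(\al-1)D}Q(\jj)$ is a polynomial over $\Z_p$ in $m_0,pm_1,\ldots,p^{\al-1}m_{\al-1}$. Therefore $p^{(\al-1)D}\sum_\jj Q(\jj)w(\jj)X^{-m_0}\in M$, as required.
\end{proof}

\begin{lemma}\label{binom}
Let $m,k$ be positive integers and $e=\max_{0\ls s<k}\ord(m+s)$. Then
\[
e-\lfloor\log_pk\rfloor\ls\ord\binom{-m}k=\ord\binom{m+k-1}k\ls e.
\]
\end{lemma}

\begin{proof}
The order is $\sum_{i\gs1}(N_i-\lfloor k/p^i\rfloor)$, where $N_i$ counts the multiples of $p^i$ in $[m,m+k)$. Each term is $0$ or $1$. It is $0$ for $i>e$, and it is $1$ for $\log_pk<i\ls e$.
\end{proof}

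\begin{lemma}\label{sep}
Let $I$ be a set of $k\gs0$ consecutive integers, and let $a\in\Z$ and $R\in\N$ satisfy $|a-b|<p^{R+1}$ for all $b\in I$. Put $q_{I,a}(y)=\prod_{b\in I,\,b\ne a}(y-b)$. Then $\ord q_{I,a}(a)\ls k+R$, and
\[
\ord q_{I,a}(y)\gs\ord q_{I,a}(a)-R\qquad\text{for all }y\in\Z.
\]
\end{lemma}

\begin{proof}
If $a\in I$, then $I\setminus\{a\}$ consists of two runs, of lengths $k_1$ and $k_2$ say, and $q_{I,a}(a)=\pm k_1!\,k_2!$ divides every $q_{I,a}(y)$. If $a\notin I$, then $k!$ divides every $q_{I,a}(y)$, and $\ord q_{I,a}(a)\ls\ord(k!)+R$ by Lemma \ref{binom}.
\end{proof}

\begin{lemma}\label{range}
Let $\Lambda\in\N$. An admissible chain with $j_1+\cdots+j_\al\ls J+\Lambda$ satisfies
\[
J-\Lambda-1\ls j_\al\ls J+\Lambda\qquad\text{and}\qquad j_1+\cdots+j_{\al-1}\ls2\Lambda+1.
\]
\end{lemma}

\begin{proof}
With $t=J-j_\al$ we have $j_1+\cdots+j_{\al-1}\ls\Lambda+t$. If $t\gs1$, then \eqref{tail} gives $(p-1)(t-1)\ls\Lambda$. So $t\ls\Lambda+1$ in any case.
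\end{proof}

For the last lemma we group chains by their final entries. For $0\ls i<\al$ put
\[
s_i=\sum_{i<k\ls\al}j_kp^{k-i-1},\qquad\sigma_i=\left\lfloor\frac{n-d}{\varphi(p^{i+1})}\right\rfloor+1.
\]
Thus $m_i=\lfloor d/p^i\rfloor+(p-1)s_i$. Also $\sigma_{\al-1}=J$ and $\sigma_i>(J-1)p^{\al-1-i}$, and $\sigma_{i-1}\ls p\sigma_i$ for $i>0$. Let $c_i(s)$ be the sum of $\prod_{k>i}p^{j_k}\binom{-m_k}{j_k}$ over all $(j_{i+1},\ldots,j_\al)$ with $s_i=s$. Then
\begin{equation}\label{crec}
c_{\al-1}(s)=p^s\binom{-L}s,\qquad
c_{i-1}(s)=\sum_{\substack{a,j\in\N\\pa+j=s}}c_i(a)\,p^j\binom{-\lfloor d/p^i\rfloor-(p-1)a}j,
\end{equation}
and \eqref{exact} says that $E=\min_{s\gs\sigma_0}\ord c_0(s)$.

\begin{lemma}\label{clean}
Let $0\ls i<\al$ and $s\gs\sigma_i$. If $\ord c_i(s)\ls J+p(s-\sigma_i)$, then $E\ls\ord c_i(s)$.
\end{lemma}

\begin{proof}
Put $e=\ord c_i(s)$, and let $a\in\N$ be least with $\ord c_i(a)\ls e-p(s-a)$. Then $a\ls s$, so $\ord c_i(a)\ls e$. Also $\ord c_i(a)\ls J-p(\sigma_i-a)$. If $a<\sigma_i$, this contradicts
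\[
\ord c_i(a)\gs a/p^{\al-1-i}>J-1-(\sigma_i-a).
\]
Hence $a\gs\sigma_i$ and $p^ia\gs\sigma_0$.

Consider the chains with $s_0=p^ia$. Those with $s_i=a$ contribute $c_i(a)$ to $c_0(p^ia)$. The others have $s_i=a'$ for some $a'<a$, and then $j_1+\cdots+j_i\gs p(a-a')$. For each $a'$ they contribute a multiple of $p^{p(a-a')}c_i(a')$, whose order exceeds $e-p(s-a)$ by the choice of $a$. So $E\ls\ord c_0(p^ia)=\ord c_i(a)\ls e$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We call a chain \emph{minimal} if it is admissible and $\nu(\jj)=\mu$. We shall often use the identity
\begin{equation}\label{split}
\binom{-m}{j+t}\binom{j+t}t=\binom{-m}j\binom{-m-j}t.
\end{equation}

(i) Lemmas \ref{ideal} and \ref{expand} give the first assertions and $E\gs\mu$, while $\mu\gs J$ follows from \eqref{tail}.

The polynomial $\binom{j+L-1}{L-1}$ in $j$ has $(L-1)$th difference $1$. So it is prime to $p$ for some $j$ with $J\ls j\ls J+L-1$. Then $\ord c_{\al-1}(j)=j$, and Lemma \ref{clean} gives $E\ls j\ls J+L-1$.

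Next put $\kappa=\lfloor\log_pn\rfloor+1$. By \eqref{LJ} we have $L-1+J+\kappa<p^{\kappa+1}$, so $\tau_p(L-1,J+\kappa)\ls\kappa$. Thus $\ord c_{\al-1}(J+\kappa)\ls J+2\kappa$, and Lemma \ref{clean} gives $E\ls J+2\kappa$.

\medskip
(ii) Suppose that every minimal chain has $j_1+\cdots+j_{\al-1}<p$, as is the case for $\al=1$. Then distinct minimal chains have distinct values of $s_0=\sum_ij_ip^{i-1}$, hence of $m_0$. So $E=\mu$ by \eqref{exact}.

Otherwise, take a minimal chain with $k=j_1+\cdots+j_{\al-1}\gs p$. We have $t=J-j_\al\gs1$, since otherwise $(0,\ldots,0,j_\al)$ would be admissible with smaller $\nu$. By \eqref{tail} and $k\gs p$,
\[
k-t\gs(p-1)\max\{t-1,1\}.
\]
In particular $\mu\gs J-t+k\gs J+p-1$. Comparison with the chain $(0,\ldots,0,J)$ and \eqref{split} yield
\[
k-t\ls\ord\binom{-L}J-\ord\binom{-L}{J-t}\ls\ord\binom{L+J-1}t,
\]
so \eqref{cond} fails too.

\medskip
(iii) By (ii) we may assume $\al\gs2$. Put $h=2(\al-1)R$ and $t=2\al R=h+2R$. Fix a minimal chain $\jj^*$, and mark its data with an asterisk. Call a chain \emph{close} if $m_0=m_0^*$ and $\nu(\jj)\ls\mu+h$. We shall construct a polynomial of small degree that vanishes at all close chains other than $\jj^*$, and then apply Lemma \ref{twist}.

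For $0<i<\al$ let $x_i=m_{i+1}+j_{i+1}$. Up to an additive constant, this is a linear form in $\jj$ with integer coefficients in $[0,p^{\al-2}]$. Put $K=2(\mu-J+h)+1$. The choice of $R$ gives $t<p^R$ and $p^{\al-1}K<p^R$. By Lemma \ref{range}, on close chains $j_\al$ varies by at most $K$, and $j_1+\cdots+j_{\al-1}\ls K$. So on close chains, for $0<i<\al$,
\begin{equation}\label{small}
j_i<p^R,\qquad\text{and }x_i\text{ varies by at most }2p^{\al-2}K<p^R.
\end{equation}

\smallskip
\noindent{\bf Step 1}. \emph{If $\jj$ is close and $0<i<\al$, then either $j_i<pt$, or $[x_i,x_i+t)$ contains a multiple of $p^{R+1}$.}

Suppose not. Replace $(j_i,j_{i+1})$ by $(j_i-pt,j_{i+1}+t)$ to obtain a chain $\jj'$. By \eqref{rec}, $m_i$ increases by $(p-1)t$ and all other $m_k$ are unchanged. So $\jj'$ is admissible, and only two binomial coefficients in the weight change. By \eqref{split} and Lemma \ref{binom},
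\[
\ord\binom{-m_{i+1}}{j_{i+1}+t}-\ord\binom{-m_{i+1}}{j_{i+1}}\ls\ord\binom{-x_i}t\ls R.
\]
The interval $[m_i',m_i'+j_i')=[m_i+(p-1)t,\,m_i+j_i-t)$ lies in $[m_i,m_i+j_i)$. So the two bounds of Lemma \ref{binom} give
\[
\ord\binom{-m_i'}{j_i'}-\ord\binom{-m_i}{j_i}\ls\lfloor\log_pj_i\rfloor<R,
\]
which is also clear if $j_i'=0$. Hence $\nu(\jj')<\nu(\jj)-(p-1)t+2R\ls\mu$, a contradiction.

\smallskip
\noindent{\bf Step 2}. \emph{Construction of the polynomial.}

By \eqref{small}, the union of the intervals $[x_i,x_i+t)$ over all close chains contains at most one multiple $z_i$ of $p^{R+1}$. Let $I_i=\{z_i-t+1,\ldots,z_i\}$ if $z_i$ exists, and $I_i=\emptyset$ otherwise. Let $I=\{0,\ldots,pt-1\}$. By \eqref{small} again, the pairs $(I,j_i^*)$ and $(I_i,x_i^*)$ satisfy the hypothesis of Lemma \ref{sep}. Set
\[
Q(\jj)=\prod_{0<i<\al}q_{I,j_i^*}(j_i)\,q_{I_i,x_i^*}(x_i).
\]
Its degree is at most $D=(\al-1)(p+1)t$, and Lemma \ref{sep} gives
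\begin{equation}\label{Qord}
\ord Q(\jj^*)\ls D+h,\qquad\ord Q(\jj)\gs\ord Q(\jj^*)-h\quad\text{for all }\jj.
\end{equation}

Let $\jj$ be close with $Q(\jj)\ne0$. By Step 1, for each $0<i<\al$ we have $j_i\in I$ or $x_i\in I_i$, and therefore $j_i=j_i^*$ or $x_i=x_i^*$. Put $e_i=m_i-m_i^*$, so that $e_0=e_\al=0$. By \eqref{rec},
\[
(p-1)(j_i-j_i^*)=e_{i-1}-pe_i,\qquad(p-1)(x_i-x_i^*)=e_i-e_{i+1}.
\]
So for each $0<i<\al$ we have $e_{i-1}=pe_i$ or $e_{i+1}=e_i$. If some $e_i$ were nonzero, both equations would fail at the largest $i$ for which $|e_i|$ is maximal. Hence all $e_i$ vanish, and $\jj=\jj^*$.

\smallskip
\noindent{\bf Step 3}. \emph{Conclusion.}

Consider $\sum Q(\jj)w(\jj)$ over the chains with $m_0=m_0^*$. Close chains other than $\jj^*$ contribute nothing. By \eqref{Qord}, every chain that is not close contributes a term of order greater than $\ord Q(\jj^*)+\mu$. So the sum has order exactly $\ord Q(\jj^*)+\mu$. By Lemma \ref{twist},
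\[
E-\mu\ls\ord Q(\jj^*)+(\al-1)D\ls\al D+h\ls2(p+1)\al^3R.
\]
Finally $R=O(\al+\log_p(\mu-J+1))$, and $\mu-J\ls2\log_pn+2$ by \eqref{sandwich}. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
Note that $\gamma\gs2u+2$, so $L\mid a$ and $a>0$. The identity $\binom{-m}j=-\frac mj\binom{-m-1}{j-1}$ shows that $\ord\binom{-m}j\gs\ord m-\ord j$ for $j>0$, with equality if $j\ls p^{\ord m}$. We deduce that, for $e\gs1$ and $j,j'\in\N$,
\begin{equation}\label{key}
p^e\mid m,\quad p^{e-1}\mid j',\quad j\ne j'\quad\Longrightarrow\quad\ord\binom{-m}j\gs e-|j-j'|.
\end{equation}
Indeed, the order is at least $e-e'$ with $e'=\min\{\ord j,e\}$. If $e'>0$, then $p^{e'-1}\mid j-j'$, whence $|j-j'|\gs e'$.

Put $\mu_0=a+pt+1$. For an admissible chain write $j=j_\al$, $k=j_{\al-1}$ and $k'=\sum_{i<\al-1}j_i$. Then
\begin{equation}\label{adm}
pj+k+k'/p\gs p(a+t),\qquad m_{\al-1}=pL+(p-1)j.
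\end{equation}
We claim that $\nu(\jj)\gs\mu_0+u$ unless $(j,k)$ is $(a+t,0)$ or $(a,pt)$.

\smallskip
{\bf Case 1}: $j=a-y$ with $y>0$. Here $k+k'\gs p(t+y)$ by \eqref{adm}, and $\ord\binom{-L}j\gs u+2-y$ by \eqref{key}. So $\nu(\jj)\gs a+pt+u+2$.

\smallskip
{\bf Case 2}: $j=a$ and $k\ne pt$. Since $p^{u+2}\mid m_{\al-1}$, \eqref{key} gives
\[
\nu(\jj)\gs a+k+k'+u+2-|k-pt|.
\]
If $k<pt$, then $k'\gs p(pt-k)$ by \eqref{adm}. So $\nu(\jj)\gs a+pt+u+2$ for either sign of $k-pt$.

\smallskip
{\bf Case 3}: $j=a+y$ with $0<y<L$. By Kummer's theorem, $\binom{-L}a=\pm\binom{bp^\gamma-1}{L-1}$ and $\binom{a+y}y$ are prime to $p$. Hence \eqref{split} gives
\[
\ord\binom{-L}{a+y}=\ord\binom{-bp^\gamma}y=\gamma-\ord y.
\]
If $y\ne t$, then $\ord y\ls|y-t|$ as in the proof of \eqref{key}, because $\ord y\ls u+1$. If $y<t$, we also have $k+k'\gs p(t-y)$. So $\nu(\jj)\gs a+t+\gamma=\mu_0+u$ whenever $y\ne t$. If $y=t$, then $j+\ord\binom{-L}j=\mu_0$ and $p^u\mid m_{\al-1}$. For $k>0$, \eqref{key} with $j'=0$ then gives $\nu(\jj)\gs\mu_0+u$.

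\smallskip
{\bf Case 4}: $j\gs a+L$. Here $\nu(\jj)\gs a+2pt\gs\mu_0+u$.

\smallskip
This proves the claim. The two exceptional pairs, completed by zeros, give chains with $m_0=n+1$. Their weights are
\[
W_1=p^{a+t}\binom{-L}{a+t},\qquad W_2=p^{a+pt}\binom{-L}a\binom{-L-(p-1)bp^\gamma}{pt},
\]
both of order $\mu_0$. So $\mu=\mu_0$. The two pairs lead to the same $m_{\al-2}$. Hence the exceptional chains contribute an integer multiple of $W_1+W_2$ to each sum in \eqref{exact}, and exactly $W_1+W_2$ when $m=n+1$. It follows that
\begin{equation}\label{ratio}
\min\{E-\mu,u\}=\min\{\ord(1+W_1/W_2),u\}.
\end{equation}

By \eqref{split},
\[
\frac{W_1}{W_2}=p^{-(p-1)t}\binom{-bp^\gamma}t\binom{a+t}t^{-1}\binom{-L-(p-1)bp^\gamma}{pt}^{-1}.
\]
Adding a multiple of $p^\gamma$ to an integer of order at most $u+2$ multiplies it by an element of $1+p^u\Z_p$. We apply this to the linear factors of the three binomial coefficients, other than the factor $-bp^\gamma$ of the first. Up to factors in $1+p^u\Z_p$, the three coefficients equal
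\[
(-1)^t\frac{bp^\gamma}t,\qquad\binom{t-L}t=(-1)^t\binom{L-1}t,\qquad\binom{-L}{pt}.
\]
The last two have orders $0$ and $1$. So $b_0$ is an integer prime to $p$, and $W_1/W_2\equiv-b/b_0\pmod{p^u}$. With \eqref{ratio} this gives the stated formula.

Finally choose $b\equiv b_0\pmod{p^u}$ with $0<b<p^u$. Then $E-\mu\gs u$, while $\log_pn<\al+\gamma+u\ls p^{u+1}$ for all large $u$.
\end{proof}

\begin{example}
Take $p=\al=\beta=2$ and $u=b=1$, so that $l=7$ and $n=51$. The bounds \eqref{Sun}, \eqref{Wan} and \eqref{SD} are $10$, $10$ and $11$. Theorem \ref{T2} gives $\mu=13$ and $E\gs14$. Since $\ord c_1(12)=14$, Lemma \ref{clean} shows that $E=14$.
\end{example}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\Lambda=2\lfloor\log_pn\rfloor+2$, so that $E\ls J+\Lambda$. Let $\mathcal T$ consist of the pairs $(i,s)$ with $0\ls i<\al$ and $s\gs\sigma_i+\Lambda$, together with the pairs $(0,s)$ with $s\gs\sigma_0$. For a pair of the first kind, either $\ord c_i(s)>J+\Lambda$ or Lemma \ref{clean} applies. In both cases $\ord c_i(s)\gs E$. So the numbers $c_i(s)$ with $(i,s)\in\mathcal T$ generate the ideal $p^E\Z_p$.

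Define $c_i'(s)$ by the recursion \eqref{crec}, with the same initial values, but summing only over $a<\sigma_i+\Lambda$. Since $\sigma_{i-1}\ls p\sigma_i$, descending induction shows that $c_i'(s)=c_i(s)$ for $s<\sigma_i+\Lambda$. Hence $c_{i-1}(s)-c_{i-1}'(s)$ is always an integral combination of numbers $c_i(a)$ with $(i,a)\in\mathcal T$. By another descending induction, the $c_i'(s)$ with $(i,s)\in\mathcal T$ generate the same ideal. Thus
\begin{equation}\label{alg}
E=\min_{(i,s)\in\mathcal T}\ord c_i'(s).
\end{equation}

Each $c_i'(s)$ in \eqref{alg} is a sum of weights of admissible chains with $j_1=\cdots=j_i=0$. As $E\ls J+\Lambda$, the minimum is unaffected if we omit any chains with $j_1+\cdots+j_\al>J+\Lambda$. By Lemma \ref{range}, all other admissible chains have
\[
|j_\al-J|\ls\Lambda+1,\qquad j_k\ls2\Lambda+1,\qquad s_k\gs\sigma_k-2\Lambda-1\qquad(0<k<\al).
\]
The last inequality holds because $\sigma_0\ls s_0\ls p^k(s_k+2\Lambda+1)$. We may therefore start the recursion from the values $c_{\al-1}(s)$ with $|s-J|\ls\Lambda+1$, and retain only the terms with $\sigma_i-2\Lambda-1\ls a<\sigma_i+\Lambda$ and $j\ls2\Lambda+1$. This leaves $O(\al\Lambda^2)$ terms in all.

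To keep the numbers small, divide all initial values by $c_{\al-1}(J)$, whose order is $J+\tau_p(L-1,J)$. The quotients are found from
\[
\frac{c_{\al-1}(s+1)}{c_{\al-1}(s)}=-\frac{p(L+s)}{s+1}.
\]
Since $Lp^\al\ls d\ls n$, we have $\al\ls\log_2n$, and all numerators and denominators that occur have $(\log n)^{O(1)}$ digits. So \eqref{alg} can be evaluated in time polynomial in $\log n$.
\end{proof}

\end{document}
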